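\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Modd}{\operatorname{Mod}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\RG}{\mathbf{RG}}

\begin{document}

\title[Faithful irreducible representations of Leavitt algebras]{Local systems and faithful irreducible representations of Leavitt algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazrat, Preusser and Shchegolev attached a module $V_F$ over the Leavitt path algebra $L_K(E)$ of a weighted graph to each representation graph $F$, and decided when it is simple. We identify the submodules of $V_F$, and the homomorphisms between such modules, with those of permutation modules over free groups. This answers their question: non-isomorphic representation graphs can give isomorphic modules.

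These modules are usually not faithful. For every row-finite weighted graph and every field, we show that the irreducible representations of $L_K(E)$ separate its elements, and we give graph-theoretic criteria for $L_K(E)$ to be prime and to have a faithful irreducible representation. The same is done for finitely separated graphs. For $m,n\geq 2$, the Leavitt algebra $L_K(m,n)$ has exactly $|K|^{\aleph_0}$ isomorphism classes of faithful simple modules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Leavitt algebra $L_K(m,n)$ is the unital $K$-algebra with a universal isomorphism between the free modules of ranks $m$ and $n$ \cite{Le}. When $m=1$ it is the Leavitt path algebra of a graph with one vertex and $n$ loops. To reach all values of $m$, Hazrat \cite{H} put weights on the edges: one vertex with $n$ loops of weight $m$ gives $L_K(m,n)$.

For unweighted graphs, Chen \cite{C} built simple modules from infinite paths and sinks, and the graphs whose algebras have a faithful simple module are known \cite{APS,ABR}. For a weighted graph $E$, Hazrat, Preusser and Shchegolev \cite{HPS} introduced representation graphs $F$ and modules $V_F$. Every connected $F$ lies between an irreducible graph $S$ and its universal cover $T$. Their main results say that $V_F$ is simple precisely when $F=S$, and that $V_T$ is indecomposable. They ask whether $V_F\cong V_{F'}$ is possible when $F\not\cong F'$ \cite[\S3.3]{HPS}.

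We strengthen these results in two directions. The first concerns all the graphs between $S$ and $T$ (Theorems~\ref{functor} and~\ref{question}, Corollary~\ref{perm}).

\begin{thmA}
Let $S$ be an irreducible representation graph of $E$ and $G=\pi_1(S)$. There is an exact, fully faithful functor $\Modd KG\to\Modd L_K(E)$ which induces isomorphisms of submodule lattices. It sends $K[H\backslash G]$ to $V_F$, where $F$ is the covering of $S$ belonging to $H\leq G$. The connected coverings of $S$ are determined by their modules if and only if $G$ is cyclic.
\end{thmA}

The results of \cite{HPS} quoted above are recovered from the facts that $K[H\backslash G]$ is simple only for $H=G$ and that $KG$ is a domain. The answer to the question is negative for unweighted graphs, and positive for every $L_K(m,n)$ with $m,n\geq2$.

The second direction concerns faithfulness. As soon as a vertex of $E$ emits two edges of weight at least $2$, a fixed nonzero ideal annihilates all the modules of Theorem~A. So these modules only represent a proper quotient of $L_K(m,n)$ when $m,n\geq 2$. To find out when $L_K(E)$ itself acts faithfully and irreducibly, we attach to $E$ an explicit separated graph $\Gamma(E)$, which is finite if $E$ is. Normal paths are defined in \S\ref{ports}. An \emph{inert cycle} is a cycle of edges of weight one, without exits, satisfying one further condition on paths in $\Gamma(E)$ (Definition~\ref{definert}).

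\begin{thmB}
Let $E$ be a row-finite weighted graph, of any cardinality, and $K$ any field.
\begin{enumerate}[\upshape(i)]
\item The simple $L_K(E)$-modules have zero common annihilator.
\item $L_K(E)$ is prime if and only if any two vertices of $\Gamma(E)$ are joined by a normal path.
\item $L_K(E)$ has a faithful simple module if and only if it is prime and $E$ has no inert cycle.
\end{enumerate}
\end{thmB}

This is Theorem~\ref{weighted}. It is deduced from the corresponding result for all finitely separated graphs, Theorem~\ref{separated}. For $m,n\geq2$ we also show that $L_K(m,n)$ has $|K|^{\aleph_0}$ faithful simple modules, which is the largest number its dimension allows (Corollary~\ref{leavitt}).

The closest earlier results on Theorem~B are the unweighted case \cite{APS,ABR}, which we use, and the theorem of Hazrat and Preusser \cite{HP} that a class of weighted Leavitt path algebras with a local valuation are prime and semiprimitive; see \cite{Pr2} for hypergraphs. We know of no earlier criterion for primeness or primitivity covering all weighted or separated graphs, nor of an earlier proof that $L_K(m,n)$ is primitive for $m,n\geq2$.

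Several ideas are borrowed. The functor in Theorem~A is a concrete form of Steinberg's induction from isotropy groups \cite{St}, applied to unweighted graphs in \cite{NN}. The isomorphic modules come from Gassmann triples, as in Sunada's method \cite{Su}. Ara \cite{A} realised $L_K(E)$ as a corner of the algebra of a separated graph when the edges leaving each vertex have equal weights. We remove that restriction by adding vertices modelled on the extra generators in Preusser's computation of the $\mathcal V$-monoid \cite{Pr1}. Our live ports are adapted from the choices and dead ends of Ara and Lolk \cite{AL}. Finally, the construction of a right ideal comaximal with all nonzero ideals is Formanek's method \cite{F} (see also \cite{Li}), and the passage from the prime field to $K$ follows an idea of Passman \cite[Chapter~9]{Pa}.

We do not classify all simple modules, and the faithful ones are obtained with Zorn's lemma. Throughout, $K$ is a field, graphs are nonempty, and modules are right modules $M$ with $ML=M$, where $L$ is the algebra in question. Our algebras have an involution, so left and right primitivity agree.

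\section{Local systems on representation graphs}

\subsection{Representation graphs}
A \emph{weighted graph} is a row-finite directed graph $E$ with a map $w:E^1\to\mathbb N$. Let $w(v)$ be the largest weight of an edge leaving $v$, or $0$ for a sink. The graph $\hat E$ arises by replacing each edge $e$ with parallel edges $e_1,\dots,e_{w(e)}$. The edge $e_i$ has \emph{tag} $i$ and \emph{structure edge} $e$. The algebra $L_K(E)$ is the quotient of the path algebra of the double of $\hat E$ by the relations
\begin{equation}\label{rel}
\sum_i e_i^*f_i=\delta_{ef}\,r(e),\qquad \sum_{e\in s^{-1}(v)}e_ie_j^*=\delta_{ij}\,v .
\end{equation}
Here $v\in E^0$, $e,f\in s^{-1}(v)$, $1\leq i,j\leq w(v)$, and $e_i=e_i^*=0$ for $i>w(e)$.

A \emph{representation graph} is a graph $F$ with a homomorphism $\phi:F\to\hat E$, regarded as a labelling, such that each $x\in F^0$ emits exactly one edge with each tag $i\leq w(\phi(x))$ and receives exactly one edge with each structure edge $e\in r^{-1}(\phi(x))$. The connected ones, with label-preserving homomorphisms, form the category $\RG(E)$. Let $P(x)$ be the set of labels of the paths starting at $x$ in the double of $F$. A connected $F$ is \emph{irreducible} if $P(x)\neq P(y)$ for $x\neq y$. We need these facts from \cite[\S2]{HPS}.
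\begin{enumerate}[(R1)]
\item For vertices $x,y$ of any two objects of $\RG(E)$, the inclusion $P(x)\subseteq P(y)$ implies equality. If both graphs are irreducible, it also implies that they are isomorphic.
\item Morphisms in $\RG(E)$ are coverings and preserve $P$. A covering of a representation graph is a representation graph.
\item Every object of $\RG(E)$ has a morphism to an irreducible one.
\end{enumerate}

\subsection{The module of a local system}
A \emph{local system} $M$ on $S\in\RG(E)$ consists of vector spaces $M_x$ for $x\in S^0$ and isomorphisms $M_g:M_{s(g)}\to M_{r(g)}$ for $g\in S^1$. Taking the fibre at a base vertex is an equivalence between local systems and modules over $K\pi_1(S)$, and we identify the two.

Put $V_S(M)=\bigoplus_x M_x$. For $m\in M_x$ set $m\cdot v=\delta_{v,\phi(x)}m$ and
\begin{align*}
m\cdot e_i&=M_g(m) &&\text{if $x$ emits an edge $g$ labelled $e_i$},\\
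m\cdot e_i^*&=M_g^{-1}(m) &&\text{if $x$ receives an edge $g$ labelled $e_i$},
\end{align*}
the products being zero otherwise.

To check \eqref{rel}, let $\phi(x)=v$. Exactly one edge with tag $i$ leaves $x$, and its range receives no other edge with the same structure edge. Hence $m\cdot\sum_e e_ie_j^*=\delta_{ij}m$. The other relation is checked in the same way. So $V_S$ is an exact functor to $\Modd L_K(E)$. The constant system $K$ gives the module of \cite{HPS}, denoted there and here simply by $V_S$.

\begin{theorem}\label{functor}
Let $S$ be irreducible. Then the functor $V_S$ is fully faithful, and $N\mapsto V_S(N)$ is an isomorphism from the lattice of submodules of $M$ onto that of $V_S(M)$. If $S'\not\cong S$ is also irreducible, then $\Hom(V_S(M),V_{S'}(M'))=0$ for all $M,M'$.
\end{theorem}
\begin{proof}
For a path $p$, the element $pp^*$ acts on the fibre at a vertex $y$ as the identity if $p\in P(y)$, and as zero otherwise. Let $x\in S^0$, and let $Z$ be a finite set of vertices $y$ of $S$ or $S'$ with $P(y)\neq P(x)$. By (R1) we can choose $p_y\in P(x)\setminus P(y)$. Then
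\[\varepsilon=\phi(x)\prod_{y\in Z}p_yp_y^*\]
acts on each fibre as $0$ or $1$. It is $1$ at $x$ and $0$ on $Z$.

Let $U$ be a submodule of $V_S(M)$ and $\sum m_x\in U$. Taking for $Z$ the support with $x$ removed gives $m_x\in U$. So $U=\bigoplus(U\cap M_x)$, and the action of the $e_i$ and $e_i^*$ shows that the spaces $U\cap M_x$ form a local system.

Now let $\theta:V_S(M)\to V_{S'}(M')$ be a homomorphism, allowing $S'=S$, and let $m\in M_x$. Take for $Z$ the vertices $y$ in the support of $\theta(m)$ with $P(y)\neq P(x)$. As $\theta(m)=\theta(m\varepsilon)=\theta(m)\varepsilon$, the set $Z$ is empty. If $S'\not\cong S$, then $\theta=0$ by (R1). If $S'=S$, then $\theta(M_x)\subseteq M'_x$. These restrictions commute with the edge maps, so they form the unique morphism $M\to M'$ inducing $\theta$.
\end{proof}

Let $\alpha:F\to S$ be a morphism to an irreducible graph. Put $G=\pi_1(S)$ and $H=\alpha_*\pi_1(F)$. Since $\alpha$ preserves $P$, it is the only morphism $F\to S$. Covering theory and (R2) therefore identify the isomorphism classes of objects of $\RG(E)$ over $S$ with the conjugacy classes of subgroups of $G$.

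\begin{corollary}\label{perm}
We have $V_F\cong V_S(K[H\backslash G])$. Thus $V_F$ and $K[H\backslash G]$ have isomorphic submodule lattices and endomorphism algebras. Moreover, $V_F\cong V_{F'}$ if and only if $F'$ also covers $S$ and its subgroup $H'$ satisfies $K[H\backslash G]\cong K[H'\backslash G]$.
\end{corollary}
\begin{proof}
Let $M_x$ have basis $\alpha^{-1}(x)$, and define $M_g$ by lifting the edge $g$. Then $V_S(M)=V_F$, and $G$ permutes the base fibre transitively with stabiliser $H$. Apply Theorem~\ref{functor}.
\end{proof}

\subsection{Graphs with isomorphic modules}

\begin{theorem}\label{question}
Let $S$ be irreducible. There are non-isomorphic connected coverings $F,F'$ of $S$ with $V_F\cong V_{F'}$ if and only if $G=\pi_1(S)$ is not cyclic.
\end{theorem}
\begin{proof}
A subgroup $H$ of a cyclic free group is determined by $\dim K[H\backslash G]$, so Corollary~\ref{perm} settles the cyclic case.

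Otherwise choose $q\in\{2,3\}$ different from the characteristic of $K$. The free group $G$ maps onto the two-generator group $\mathrm{SL}_3(\mathbb F_q)$, and so acts transitively on the points and on the lines of the projective plane over $\mathbb F_q$. A point stabiliser $H$ fixes no line, so it is not conjugate to a line stabiliser $H'$.

Sending a point to the sum of the lines missing it defines a homomorphism $K[H\backslash G]\to K[H'\backslash G]$. Its integer matrix $N$ satisfies $NN^{t}=qI+(q^2-q)J$, where $J$ is the all-one matrix of size $q^2+q+1$. The eigenvalues of $NN^t$ are $q$ and $q^4$. Hence $N$ is invertible over $K$, and Corollary~\ref{perm} applies.
\end{proof}

\begin{example}
If $E$ is unweighted, every vertex of $S$ emits at most one edge. Then $\pi_1(S)$ is cyclic, so $V_F$ always determines $F$.

Now let $E$ have one vertex and $n\geq2$ loops $e,f,\dots$ of weight $m\geq2$. Start with a vertex carrying loops labelled $e_1$ and $f_2$. Repeatedly supply each missing incoming or outgoing edge, always with a new vertex at its other end. The union is a connected representation graph. Its irreducible quotient still has two loops at one vertex, so Theorem~\ref{question} applies to $L_K(m,n)$. For $m=n=2$ and $\operatorname{char}K\neq2$, the graphs $F$ and $F'$ have seven vertices each.
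\end{example}

\subsection{Indecomposability}
By Corollary~\ref{perm}, $V_F$ is indecomposable exactly when $K[H\backslash G]$ is. For normal $H$ the endomorphism algebra is $K[G/H]$, so the general problem contains that of finding idempotents in group algebras. For finitely generated $H$ there is a geometric answer.

\begin{proposition}\label{indec}
Suppose that $\operatorname{char}K=0$ and $\pi_1(F)$ is finitely generated. Then $V_F$ is indecomposable if and only if every finite-sheeted morphism $F\to F'$ in $\RG(E)$ is an isomorphism.
\end{proposition}
\begin{proof}
The condition says that $H$ has finite index in no larger subgroup of $G$. If $H'$ is such a subgroup, averaging splits the surjection $K[H\backslash G]\to K[H'\backslash G]$, whose kernel is nonzero.

Suppose there is no such subgroup. If $H=1$, the endomorphism algebra is the domain $KG$ \cite{Hi}. If $H\neq1$, move the base points so that $H$ contains a cyclically reduced loop $c\neq1$. The dimension of $\End K[H\backslash G]$ is the number of finite $H$-orbits in $H\backslash G$. Let $\Omega$ be their union.

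Each point of $\Omega$ is fixed by a positive power of $c$, so it is a vertex on a nontrivial cyclically reduced closed path of $F$. There are only finitely many such vertices, since $H$ is finitely generated. Thus $\Omega$ is finite. The set $H'=\{g\mid Hg\in\Omega\}$ consists of the $g$ for which $HgH$ is a finite union of right cosets, so it is closed under multiplication. Right multiplication by $g\in H'$ maps $\Omega$ injectively, hence bijectively, to itself. So $H'$ is a group containing $H$ with finite index. Therefore $H'=H$ and $\End V_F=K$.
\end{proof}

Finite generation cannot be dropped.

\begin{example}
Let $\Delta=(\mathbb Z/2)^2$. For $0\neq\delta\in\Delta$, let $N_\delta$ be generated by involutions $g_{\delta,d}$, $d\in\Delta$, subject to $[g_{\delta,d},g_{\delta,d+\delta}]=1$. It is a free product of two four-groups. Let $\Delta$ act on $N=\prod_\delta N_\delta$ by translating $d$. The idempotents
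\[\varepsilon_d=\prod_{\delta\neq0}\tfrac14(1+g_{\delta,d})(1-g_{\delta,d+\delta})\in KN\]
are nonzero, orthogonal and permuted by $\Delta$. Their sum has augmentation zero. Left multiplication by it is thus a nontrivial idempotent endomorphism of $KN\cong K[\Delta\backslash(N\rtimes\Delta)]$.

On the other hand, $\Delta$ is a maximal finite subgroup of $N\rtimes\Delta$. Otherwise some $N_\delta$ has a nontrivial finite $\Delta$-invariant subgroup. Such a subgroup is conjugate into exactly one of the two free factors, whereas $\Delta$ interchanges them.

The group $N\rtimes\Delta$ has five generators, and the graph of $L_K(5,5)$ has an irreducible representation graph $S$ with one vertex and five loops. The preimage of $\Delta$ in $\pi_1(S)$ gives a graph $F$ with no proper finite-sheeted quotient and with $V_F$ decomposable.
\end{example}

None of the modules $V_S(M)$ is faithful if a vertex of $E$ emits two edges of weight at least $2$. Indeed, $e_1e_2^*$ always acts as zero, while for one of the two edges it belongs to the linear basis of $L_K(E)$ found in \cite{HP}. The rest of the paper deals with faithful modules.

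\section{The separated graph of a weighted graph}\label{secgamma}

A \emph{finitely separated graph} is a directed graph $\Gamma$ with a partition $C_v$ of each set $s^{-1}(v)$ into finite nonempty classes. Write $X_e$ for the class of $e$. The algebra $L_K(\Gamma)$ of \cite{AG} is the quotient of the path algebra of the double of $\Gamma$ by the relations
\[e^*f=\delta_{ef}\,r(e)\quad(e,f\in X),\qquad \sum_{e\in X}ee^*=v\qquad(X\in C_v).\]

\begin{definition}
Let $E$ be a weighted graph. The vertices of $\Gamma(E)$ are those of $E$ together with, for each $v\in E^0$, new vertices $h_{v,k}$ for $1\leq k\leq w(v)$ and $q_{v,k}$ for $1\leq k<w(v)$. Suppressing the index $v$, the edges are
\begin{align*}
a_k&:h_k\to v, & a_k'&:h_k\to q_{k-1}\quad(k>1),\\
b_e&:h_{w(e)}\to r(e)\quad(e\in s^{-1}(v)), & b_k'&:h_k\to q_k\quad(k<w(v)).
\end{align*}
The two classes at $h_k$ are $A_k=\{a_k,a_k'\}$ and $B_k=\{b_k'\}\cup\{b_e\mid w(e)=k\}$, undefined edges being omitted.
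\end{definition}

\begin{proposition}\label{corner}
There is an isomorphism $\Phi:L_K(E)\to\bigoplus_{u,v\in E^0}uL_K(\Gamma(E))v$ fixing the vertices, and $E^0$ generates $L_K(\Gamma(E))$ as an ideal.
\end{proposition}
\begin{proof}
Fix $v$ with $n=w(v)\geq1$. Let $\iota_k$ be the column of height $n$ with $v$ in row $k$ and zeros elsewhere. On matrices, $*$ includes transposition. Define columns over $L_K(\Gamma(E))$ by $U_{q_0}=U_{q_n}=0$ and
\[U_{h_k}=U_{q_{k-1}}a_k'^*+\iota_ka_k^*,\qquad U_{q_k}=U_{h_k}b_k',\qquad Z_e=U_{h_{w(e)}}b_e .\]
The columns $U_{h_k}$ and $U_{q_k}$ vanish below row $k$. By induction, $U_z^*U_z=z$ for all new vertices $z$, which proves the last assertion. Also
\begin{equation}\label{tele}
U_{q_{k-1}}U_{q_{k-1}}^*+\iota_k\iota_k^*=U_{h_k}U_{h_k}^*=U_{q_k}U_{q_k}^*+\sum_{w(e)=k}Z_eZ_e^* .
\end{equation}
Summing over $k$ gives $\sum_eZ_eZ_e^*=vI_n$.

If $w(e)=w(f)$, then $Z_e^*Z_f=\delta_{ef}r(e)$. Further, $Z_e^*U_{q_{w(e)}}=0$, and $Z_e^*\iota_k=0$ for $k>w(e)$. Inductively $Z_e^*U_{h_k}=0$ for $k>w(e)$, so $Z_e^*Z_f=0$ if $w(f)>w(e)$. These are the relations \eqref{rel}. Hence there is a $*$-homomorphism $\Phi$ sending $e_i$ to the $i$-th entry of $Z_e$.

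Put $U_u=u$ for $u\in E^0$. For an edge $y$ of $\Gamma(E)$, the matrix $U_{s(y)}yU_{r(y)}^*$ has the form $\iota_k$, $U_{q_k}U_{q_k}^*$ or $Z_e$. By \eqref{tele}, its entries lie in the image of $\Phi$. Given a path between vertices of $E$ in the double of $\Gamma(E)$, insert $U_z^*U_z$ at each intermediate vertex $z$. This shows that $\Phi$ is onto.

For injectivity, let $Y_e$ be the column $(e_i)_{i\leq n}$ over $L_K(E)$, and put
\[P_k=\sum_{j\leq k}\iota_j\iota_j^*,\qquad D_k=\sum_{w(e)\leq k}Y_eY_e^*.\]
These are two increasing chains of self-adjoint idempotents, with $P_kD_k=D_k=D_kP_k$ and $P_n=D_n$. So $Q_k=P_k-D_k$ and $N_k=P_k-D_{k-1}$ are idempotents, $Q_0=Q_n=0$, and
\[Q_{k-1}+\iota_k\iota_k^*=N_k=Q_k+\sum_{w(e)=k}Y_eY_e^*\]
are orthogonal decompositions.

Consider finitary block matrices over $L_K(E)$ with blocks indexed by $\Gamma(E)^0$. The index $u\in E^0$ has size $1$, and $h_{v,k}$, $q_{v,k}$ have size $w(v)$. The two decompositions show that
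\[u\mapsto u,\quad h_k\mapsto N_k,\quad q_k\mapsto Q_k,\quad a_k\mapsto\iota_k,\quad a_k'\mapsto Q_{k-1},\quad b_k'\mapsto Q_k,\quad b_e\mapsto Y_e\]
defines a $*$-homomorphism $\Psi$ on $L_K(\Gamma(E))$, where the image of $y$ is placed in the block $(s(y),r(y))$. Applying $\Psi$ to the entries of a column and stacking the resulting rows, we get inductively $U_{h_k}\mapsto N_k$, $U_{q_k}\mapsto Q_k$ and $Z_e\mapsto Y_e$. Thus $\Psi\Phi$ places each $a\in uL_K(E)v$ in the block $(u,v)$, and $\Phi$ is injective.
\end{proof}

We use two standard facts about a nonzero idempotent $\varepsilon$ of an algebra $A$. The Jacobson radical satisfies $J(\varepsilon A\varepsilon)=\varepsilon J(A)\varepsilon$. And if $A$ is prime, then $A$ is primitive if and only if $\varepsilon A\varepsilon$ is \cite{LRS}.

\begin{corollary}\label{transfer}
$L_K(E)$ is prime, or primitive, if and only if $L_K(\Gamma(E))$ is. If $L_K(\Gamma(E))$ is semiprimitive, so is $L_K(E)$.
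\end{corollary}
\begin{proof}
Primeness passes to corners. It passes back because $E^0$ generates $L_K(\Gamma(E))$ as an ideal, so that every nonzero ideal meets the corner. For the rest, apply the two facts to finite sums of vertices of $E$.
\end{proof}

\section{Irreducible representations for separated graphs}

In this section $\Gamma$ is any finitely separated graph and $L=L_K(\Gamma)$. Edges $e$ and ghost edges $e^*$ are called \emph{letters}. Paths are taken in the double of $\Gamma$ unless they are called directed.

\subsection{Normal paths and ports}\label{ports}
Choose a \emph{special} edge $e_X$ in each class $X$. A path is \emph{normal} if it has no subword $e^*f$ with $X_e=X_f$ and no subword $e_Xe_X^*$. The normal paths, including the vertices, form a basis of $L$ \cite[Corollary~2.8]{AG}.

Order the letters totally so that $e_X$ is the largest element of $X$. Compare paths first by length and then lexicographically. For $0\neq a\in uLv$, let $\lead(a)$ be the largest normal path occurring in $a$, and $\deg a$ its length. Normal forms are computed by the rules
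\[e^*f\mapsto\delta_{ef}r(e),\qquad e_Xe_X^*\mapsto s(e_X)-\sum_{f\in X\setminus\{e_X\}}ff^*.\]
Both rules decrease paths. When the second is applied at the junction of two normal paths, the resulting terms of full length are normal. This gives two observations.
\begin{enumerate}[(N1)]
\item Every normal path occurring in a product is at most the concatenation of the leading paths of the factors. If this concatenation is normal, it is the leading path of the product.
\item If $\mu,\nu$ are normal, a normal path of length $|\mu|+|\nu|$ occurring in their product differs from the concatenation at most in the last letter of $\mu$ and the first letter of $\nu$.
\end{enumerate}

The \emph{ports} at a vertex $v$ are the elements of $C_v\sqcup r^{-1}(v)$. Put $\partial(e)=X_e$ and $\partial(e^*)=e$, so that $\partial(x)$ is a port at $s(x)$ for each letter $x$. A nontrivial path $x_1\dots x_n$ \emph{leaves through} $\partial(x_1)$ and \emph{arrives through} $\partial(x_n^*)$. It is \emph{admissible} if $\partial(x_j^*)\neq\partial(x_{j+1})$ for all $j$. It is normal exactly when, for each $j$, either this inequality holds or $x_jx_{j+1}$ is a \emph{U-turn}, that is, $ee^*$ for a non-special edge $e$. Both properties are preserved by $*$.

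An edge $e$ is \emph{single} if $X_e=\{e\}$. In that case $e^*e=r(e)$ and $ee^*=s(e)$. Let $\Gamma_s$ be the subgraph with all the vertices and only the single edges.

\begin{definition}
A port is \emph{live} if some admissible path leaving through it ends with a non-special edge of $\Gamma$. Otherwise it is \emph{dead}. A vertex has \emph{type} $0$, $1$ or $2$ according as it has no live port, exactly one, or at least two.
\end{definition}

\begin{lemma}\label{live}
Let the normal path $\mu$ leave through $\pi$ and arrive at $u$ through $\pi'$. If one of its letters is a non-single edge of $\Gamma$, or if $u$ has a live port other than $\pi'$, then $\pi$ is live.
\end{lemma}
\begin{proof}
In the first case cut $\mu$ after the first such edge, and replace that edge by a non-special one of the same class. The result is admissible. If there is no such edge, $\mu$ is admissible, and we append a path showing that the other port is live.
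\end{proof}

\begin{lemma}\label{typezero}
A normal path between vertices of type $0$ lies in the double of $\Gamma_s$. If $v$ has type $0$, then so do all vertices in its component of $\Gamma_s$, and $vLv\cong K\pi_1(\Gamma_s,v)$.
\end{lemma}
\begin{proof}
The first claim is Lemma~\ref{live} applied to the path and its reverse. So the normal closed paths at $v$ are the reduced closed paths of $\Gamma_s$, which gives the isomorphism.

Let $x$ be a single edge or the ghost of one, with $s(x)=v$. By Lemma~\ref{live}, only $\partial(x^*)$ can be live at $r(x)$. A path showing that it is live would have the form $x^*\nu$, with $\nu$ leaving $v$ through a live port. So $r(x)$ has type $0$.
\end{proof}

\subsection{Vertices of type 2}
Let $v$ have type $2$ and put $R=vLv$. Choose live ports $\pi_1\neq\pi_2$ at $v$, and admissible paths $\gamma_if_i$ leaving through $\pi_i$, with $f_i$ a non-special edge. The path
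\[\ell_i=\gamma_if_if_i^*\gamma_i^*\]
is normal, has exactly one U-turn, and leaves and arrives through $\pi_i$. Hence the \emph{alternating products} $v,\ \ell_1,\ \ell_2,\ \ell_1\ell_2,\ \ell_2\ell_1,\ \ell_1\ell_2\ell_1,\dots$ are normal. We also use the admissible path $\rho=f_1^*\gamma_1^*\gamma_2f_2$.

\begin{lemma}\label{join}
If $\mu$ is a normal path ending at $v$ and $\nu$ is one starting at $v$, then $\mu d\nu$ is normal for some alternating product $d$. In particular, $R$ is prime.
\end{lemma}
\begin{proof}
Choose $i$ so that $\mu$ does not arrive through $\pi_i$, and $j$ so that $\nu$ does not leave through $\pi_j$. Take $d=\ell_i$ if $i=j$, and $d=\ell_i\ell_j$ otherwise. Primeness follows from (N1).
\end{proof}

\begin{definition}
A vertex $v$ is \emph{exceptional} in either of two cases: it has type $0$ and $\pi_1(\Gamma_s,v)\cong\mathbb Z$; or it has type $2$ and, for some choice of $\ell_1,\ell_2$, every normal closed path at $v$ is an alternating product.
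\end{definition}

\begin{lemma}\label{dihedral}
If $v$ is exceptional of type $2$ and $z=r(f_1)$, then $zLz$ is a polynomial algebra in one variable.
\end{lemma}
\begin{proof}
The powers of $\rho\rho^*$ are normal closed paths at $z$. Conversely, let $\mu$ be a normal closed path at $z$. As $f_1$ is not special, $\gamma_1f_1\mu f_1^*\gamma_1^*$ is normal. It leaves and arrives through $\pi_1$, so for some $k$ it equals $(\ell_1\ell_2)^k\ell_1=\gamma_1f_1(\rho\rho^*)^kf_1^*\gamma_1^*$.
\end{proof}

For the rest of this subsection, $v$ has type $2$ and is not exceptional. Let $Y$ be the set of normal closed paths at $v$ which leave through $\pi_1$ and arrive through $\pi_2$. It is closed under concatenation. Every normal closed path $\mu$ at $v$ satisfies
\begin{equation}\label{pad}
d\mu d'\in Y\quad\text{for some } d\in\{\ell_1,\ell_1\ell_2\},\ d'\in\{\ell_2,\ell_1\ell_2\}.
\end{equation}
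So the infinite cardinal $\kappa=|Y|$ equals $\dim_KR$.

\begin{lemma}\label{pair}
$Y$ contains two distinct paths $y_1,y_2$ of the same length.
\end{lemma}
\begin{proof}
Put $\ell=\ell_1\ell_2$. Read cyclically, $\ell$ has two U-turns, which cut it into $\rho$ and $\rho^*$. If $\ell$ were a proper power, a rotation would interchange the U-turns and give $\rho=\rho^*$. This is impossible, since the middle of $\rho$ would be a letter $x=x^*$ or a subword $xx^*$.

Let $\mu$ be a normal closed path at $v$ which is not an alternating product, and let $y=d\mu d'$ be as in \eqref{pad}. If the words $y$ and $\ell$ commuted, they would be powers of a common word, so $y$ would be a power of $\ell$. Deleting $d$ and $d'$ would then show that $\mu$ is alternating. So we can take $y_1=y\ell$ and $y_2=\ell y$.
\end{proof}

Let $K_0$ be the prime field of $K$ and $R_0$ the $K_0$-span of the normal closed paths at $v$. This is a subring of cardinality $\kappa$, and $R=K\otimes_{K_0}R_0$.

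\begin{lemma}\label{primefield}
Every nonzero ideal $I$ of $R$ contains a nonzero element of $R_0$.
\end{lemma}
\begin{proof}
Choose $0\neq a=\sum_{i=1}^n\lambda_ia_i\in I$, with $\lambda_i\in K$, $a_i\in R_0$ and $n$ minimal. Suppose $n\geq2$. Both the $\lambda_i$ and the $a_i$ are independent over $K_0$. After an elementary change of the $a_i$ we may assume $\mu=\lead(a_1)>\nu=\lead(a_2)$. For $x\in R_0$, the element $a_1xa-axa_1\in I$ has a shorter expression, so it is zero. Hence
\[a_1xa_2=a_2xa_1\qquad(x\in R_0).\]

Put $\delta=|\mu|-|\nu|$. By Lemma~\ref{join} there is a path $x=d\,y_1^{\delta+1}y_2y_1\,d'$ such that $\mu x\nu$ is normal. By (N1), $\mu x\nu$ occurs in $a_1xa_2$, and so in $a_2xa_1$. If $\delta=0$, then (N1) gives $\mu x\nu\leq\nu x\mu$, which is false.

If $\delta>0$, let $x^\circ$ be $x$ without its first and last letters. By (N2), $x^\circ$ appears in the word $\mu x\nu$ starting at position $|\nu|+2$. It also appears at position $|\mu|+2$. So letters of $x^\circ$ at distance $\delta$ agree, and hence so do those at distance $\delta|y_1|$. Since $x^\circ$ contains $y_1^\delta y_2$, we get $y_1=y_2$, a contradiction.
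\end{proof}

\begin{proposition}\label{many}
If $v$ has type $2$ and is not exceptional, then $R=vLv$ has exactly $|K|^\kappa$ isomorphism classes of faithful simple modules, where $\kappa=\dim_KR$.
\end{proposition}
\begin{proof}
For $y\in Y$ put $p_y=y_1^{|y|}y_2y\in Y$. If $p_y$ is a prefix of $p_{y'}$, comparing blocks of length $|y_1|$ gives $|y|=|y'|$, and then $y=y'$. The paths $\ell_2p_y$ leave through $\pi_2$ and the paths $p_y$ through $\pi_1$. Therefore
\begin{equation}\label{prefix}
\text{none of the paths } p_y,\ \ell_2p_y\ (y\in Y)\text{ is a prefix of another.}
\end{equation}

Split $Y=Y'\sqcup Y''$ into two sets of cardinality $\kappa$. Let $a_y$, $y\in Y'$, list the nonzero elements of $R_0$, and put $a_y=v$ for $y\in Y''$. By Lemma~\ref{join}, choose alternating products $d,d'$ such that $\ell_1d\lead(a_y)d'\ell_1$ is normal. Set
\[b_y=d\,a_yd'\ell_1,\qquad g_y=p_y\ell_1b_y,\qquad t_y=g_y\ell_2+\ell_2g_y,\qquad m_y=\deg g_y+|\ell_2|.\]
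Then $t_y\in Ra_yR$. By (N1), $\deg g_y=|p_y\ell_1|+\deg b_y$, and $\lead(g_y)$ leaves and arrives through $\pi_1$.

We claim that for $0\neq x\in R$ the element $t_yx$ has degree $m_y+\deg x$, and that each of its paths of this length begins with $p_y$ or $\ell_2p_y$. Write
\[t_yx=(p_y\ell_1)(b_y\ell_2x)+(\ell_2p_y\ell_1)(b_yx).\]
No path in either summand is longer than $m_y+\deg x$. By (N2), the paths of this length begin with $p_y$ in the first summand and with $\ell_2p_y$ in the second, so they cannot cancel. If $\lead(x)$ does not leave through $\pi_2$, the first summand contains such a path, by (N1). If it does, the second summand contains one. This proves the claim.

Take any $\lambda\in K^Y$ with $\lambda_y=1$ on $Y'$, and put
\[I_\lambda=\sum_{y\in Y}(t_y-\lambda_yv)R.\]
Consider a nonempty finite sum $\sum(t_y-\lambda_yv)x_y$ with all $x_y\neq0$. By the claim and \eqref{prefix}, its paths of length $\max_y(m_y+\deg x_y)>0$ do not cancel. So $v\notin I_\lambda$, and $I_\lambda$ lies in a maximal right ideal $M_\lambda$. If the annihilator of $R/M_\lambda$ were nonzero, it would contain some $a_y$ with $y\in Y'$, by Lemma~\ref{primefield}. Then $M_\lambda$ would contain both $t_y$ and $t_y-v$, which is absurd. Thus $R/M_\lambda$ is faithful and simple.

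The class $m$ of $v$ in $R/M_\lambda$ satisfies $mt_y=\lambda_ym$ for all $y$. In any one module, such common eigenvectors for distinct $\lambda$ are linearly independent. A simple module has dimension at most $\kappa$, so it arises from at most $\kappa$ of the $|K|^\kappa$ choices of $\lambda$. Since $|K|^\kappa>\kappa$, we obtain $|K|^\kappa$ isomorphism classes. There are no more, because $R$ has only $|K|^\kappa$ subspaces.
\end{proof}

\subsection{A reduction theorem}
We may replace a single edge $e$ by the edge $e^*$, placed in a class of its own. This does not change $L$, the normal paths, or which letters leave through live ports. Reverse in this way every single edge $e$ for which $\partial(e)$ is dead and $\partial(e^*)$ is live. We then have
\begin{equation}\label{up}
\text{if the port } e\in r^{-1}(u) \text{ is live, then } s(e) \text{ has type } 2.
\end{equation}
Indeed, a path showing that $e$ is live has the form $e^*\nu$, where $\nu$ leaves $s(e)$ through a live port other than $X_e$. The port $X_e$ is live too, either because $|X_e|\geq2$ or by our normalisation.

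Call a vertex $u$ \emph{flowing} if it has type $1$ and its live port is a class $X_u\in C_u$. Let $\Lambda$ be the ordinary row-finite graph with vertex set $\Gamma^0$ and with edges those of the classes $X_u$. Its sinks are the non-flowing vertices. Let $L'$ be the image of the natural homomorphism $L_K(\Lambda)\to L$.

Every cycle of $\Lambda$ has an exit. Otherwise all classes $X_u$ along the cycle have one element. Take a shortest admissible path which starts on the cycle and ends with a non-special edge. It leaves through a live port, so it starts with an edge of the cycle. That edge is special, and deleting it gives a shorter such path. By the Cuntz--Krieger uniqueness theorem \cite[\S2.2]{AAS}, it follows that every nonzero ideal of $L_K(\Lambda)$ contains a vertex.

\begin{lemma}\label{shape}
A normal path $\mu$ starting at a flowing vertex either lies in $L'$, or begins with a directed path of $\Lambda$ ending at a non-flowing vertex.
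\end{lemma}
\begin{proof}
Write $\mu=\alpha x_1\dots x_n$, where $\alpha$ is the longest initial directed path of $\Lambda$. We may assume that $r(\alpha)$ is flowing and $n\geq1$. Then $\partial(x_1)$ is dead. Apply Lemma~\ref{live} to $x_1\dots x_j$ and to its reverse. It shows that $\partial(x_j^*)$ is live and is the only live port at $r(x_j)$. So all vertices on $x_1\dots x_n$ have type $1$. By \eqref{up}, no port $\partial(x_j^*)$ is an incoming edge. Hence each $x_j^*$ is an edge of $\Lambda$, and $\mu\in L'$.
\end{proof}

\begin{theorem}\label{reduction}
Every nonzero ideal $I$ of $L$ contains a vertex or satisfies $vIv\neq0$ for a vertex $v$ of type $0$ or $2$.
\end{theorem}
\begin{proof}
Suppose $I$ contains no vertex. Then $I\cap L'=0$. We first show that for each $0\neq a\in I$ there is a vertex $z$ of type $0$ or $2$ with $zLa\neq0$. We may assume $a=ua$ for a vertex $u$.

Suppose $u$ is flowing. By Lemma~\ref{shape}, $a=a_0+a_1$, where $a_0\in L'$ and each path in $a_1$ begins with a member of a finite set $B$ of directed paths of $\Lambda$ ending at sinks of $\Lambda$. No member of $B$ is a prefix of another. So $\varepsilon=\sum_{\beta\in B}\beta\beta^*\in L'$ satisfies $\varepsilon a_1=a_1$. If $\varepsilon a=0$, then $a=a-\varepsilon a=a_0-\varepsilon a_0\in L'$, which is impossible. Thus $\beta^*a\neq0$ for some $\beta\in B$, and we may assume that $u$ is not flowing. If $u$ now has type $1$, its live port is an edge $e\in r^{-1}(u)$. Then $ea\neq0$, as $e^*e=u$, and $s(e)$ has type $2$ by \eqref{up}. This proves the assertion.

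Applying it to $I$ and then to $I^*$, we find $0\neq a\in zIv$ with $z,v$ of type $0$ or $2$. Let $\mu=\lead(a)$. By Lemma~\ref{live}, $z$ and $v$ have the same type. If it is $0$, then $\mu\mu^*=z$ by Lemma~\ref{typezero}, so $0\neq\mu^*a\in vIv$. If it is $2$, Lemma~\ref{join} gives a closed path $d$ at $z$ with $\mu^*d\mu$ normal. Then $0\neq\mu^*da\in vIv$ by (N1).
\end{proof}

\subsection{Primeness and primitivity}
For a non-cyclic free group $G$, the algebra $KG$ is primitive over every field \cite{F}, \cite[Chapter~9]{Pa}. Together with Lemma~\ref{typezero} and Proposition~\ref{many}, this shows that $vLv$ is primitive whenever $v$ is a non-exceptional vertex of type $0$ or $2$.

\begin{theorem}\label{separated}
Let $\Gamma$ be a finitely separated graph and $L=L_K(\Gamma)$.
\begin{enumerate}[\upshape(i)]
\item $L$ is semiprimitive.
\item $L$ is prime if and only if any two vertices are joined by a normal path.
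\item $L$ is primitive if and only if it is prime and no vertex is exceptional.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) The radical $J$ contains no vertex. If $J\neq0$, Theorem~\ref{reduction} gives a vertex $v$ of type $0$ or $2$ with $J(vLv)=vJv\neq0$. Primitive algebras and $K[t,t^{-1}]$ have zero radical, so $v$ is exceptional of type $2$. Take $0\neq a\in vJv$. By Lemma~\ref{join} and (N1), $(\gamma_1f_1)^*dad'\gamma_1f_1\neq0$ for suitable $d,d'$. This element lies in the radical of the polynomial algebra of Lemma~\ref{dihedral}, a contradiction.

(ii) The condition says that $uLv\neq0$ for all vertices $u,v$, so it is necessary. Assume it, and let $I,I'$ be nonzero ideals. Corners at vertices of type $0$ or $2$ are prime. So Theorem~\ref{reduction} gives a vertex $u$ such that $uIu\cdot N\neq0$ for every nonzero ideal $N$ of $uLu$. Let $v$ be such a vertex for $I'$.

By (i), $L$ is semiprime, so $uLv\neq0$ implies $uLvLu\neq0$. Taking this ideal for $N$ gives $Iv\neq0$, and semiprimeness gives $vIv\neq0$. Hence $vI'v\cdot vIv\neq0$, and $I'I\neq0$.

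(iii) An exceptional vertex gives a corner $K[t,t^{-1}]$ or $K[t]$, by Lemmas~\ref{typezero} and~\ref{dihedral}. Neither is primitive, so the conditions are necessary. Assume that they hold. If some vertex has type $0$ or $2$, its corner is primitive, and hence so is $L$.

Otherwise all vertices are flowing, by \eqref{up}. Suppose an edge $e$ were not in $\Lambda$. Lemma~\ref{live} applied to $e^*$ shows that the port $e$ is live, contrary to \eqref{up}. So $\Gamma=\Lambda$, and $L$ is the prime Leavitt path algebra of a row-finite graph in which every cycle has an exit. Such an algebra is primitive \cite{APS}, \cite[\S3]{ABR}.
\end{proof}

\section{Faithful irreducible representations of weighted Leavitt path algebras}

It remains to locate the exceptional vertices of $\Gamma(E)$. We use this graph as defined in Section~\ref{secgamma}, with no edges reversed.

\begin{definition}\label{definert}
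A cycle of $E$ is \emph{inert} if it has no exit, all its edges have weight one, and its vertices have type $0$ in $\Gamma(E)$.
\end{definition}

\begin{lemma}\label{inert}
No vertex of type $2$ in $\Gamma(E)$ is exceptional. There is an exceptional vertex of type $0$ if and only if $E$ has an inert cycle, and then the vertices of that cycle are exceptional.
\end{lemma}
\begin{proof}
Call a path \emph{plain} if it uses no edge of a class $A_{v,k}$ with $k\geq2$, in either direction. An admissible path crosses a vertex $h_{v,k}$ from one of its two ports to the other. So a plain admissible path whose ends are not $h$-vertices is a product of \emph{forward steps} $a_{v,1}^*b$ and \emph{backward steps} $b^*a_{v,1}$, where $b\in B_{v,1}$. A backward step cannot be followed by a forward one, as this would create $a_{v,1}a_{v,1}^*$.

Let $z$ have type $2$, with $\gamma_if_i$ and $\rho$ chosen in any way as before. The edges $a_{v,1}$ are special. So if $\rho$ were plain, it would begin with a backward step and end with a forward one, which is impossible. Hence one of the paths $\gamma_if_i$, say $\gamma_1f_1$, contains $a$ or $a^*$ for some $a\in A_k=A_{v,k}$ with $k\geq2$.

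If $\gamma_1f_1$ begins with $\gamma'a$, put $\omega=\gamma'$. If $\gamma_1=\gamma'a^*\gamma''$, put $\omega=\gamma_1f_1f_1^*\gamma''^*$. In both cases $\omega$ is a normal path from $z$ to $h_k$ which is trivial or arrives through $B_k$. The closed path
\[\sigma=a_ka_{k-1}^*b_{k-1}'a_k'^*\]
is admissible, and it leaves and arrives through $A_k$. So $\omega\sigma\omega^*$ and $\omega\sigma^*\omega^*$ are distinct normal closed paths at $z$. They have the same length and leave through the same port, so they are not both alternating products. Thus $z$ is not exceptional.

Next consider a nontrivial cyclically reduced closed path in $\Gamma(E)_s$, based away from the $h$-vertices. It is plain, and all its steps have the same direction. Up to reversal they are forward steps $a_{v,1}^*b$, with $B_{v,1}=\{b\}$ and $r(b)\in E^0$. This means that $v$ emits just one edge of $E$, and that this edge has weight one. So the path winds around a cycle of $E$ without exits and with all weights one. Conversely, every such cycle gives a cycle in $\Gamma(E)_s$.

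In particular, every cyclically reduced closed path of $\Gamma(E)_s$ is a power of an embedded cycle, so all components have cyclic fundamental group. The group is infinite precisely for the components containing one of these cycles. Lemma~\ref{typezero} completes the proof.
\end{proof}

\begin{theorem}\label{weighted}
For every row-finite weighted graph $E$ and every field $K$, the algebra $L_K(E)$ is semiprimitive. It is prime if and only if any two vertices of $\Gamma(E)$ are joined by a normal path. Moreover, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $L_K(E)$ has a faithful simple module.
\item $L_K(E)$ is prime and $vL_K(E)v\not\cong K[t,t^{-1}]$ for all $v\in E^0$.
\item $L_K(E)$ is prime and $E$ has no inert cycle.
\end{enumerate}
\end{theorem}
\begin{proof}
The first two assertions follow from Theorem~\ref{separated} and Corollary~\ref{transfer}.

(i)$\Rightarrow$(ii). A primitive algebra is prime, and its nonzero corners are primitive.

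(ii)$\Rightarrow$(iii). A vertex on an inert cycle has corner $K[t,t^{-1}]$, by Lemmas~\ref{inert} and~\ref{typezero} and Proposition~\ref{corner}.

(iii)$\Rightarrow$(i). By Lemma~\ref{inert}, $\Gamma(E)$ has no exceptional vertex. Apply Theorem~\ref{separated} and Corollary~\ref{transfer}.
\end{proof}

In particular, primeness and primitivity coincide if $E$ has no edge of weight one.

\begin{corollary}\label{leavitt}
For $m,n\geq2$ and every field $K$, the Leavitt algebra $L_K(m,n)$ has exactly $|K|^{\aleph_0}$ isomorphism classes of faithful simple modules. None of them has the form $V_S(M)$.
\end{corollary}
\begin{proof}
Let $E$ have one vertex $v$ and $n$ loops of weight $m$, so that $L_K(m,n)\cong vL_K(\Gamma(E))v$. Let $a$ be the non-special edge of $A_m$. The paths $b_e^*a$ show that all $n$ ports $b_e$ at $v$ are live. So $v$ has type $2$, and it is not exceptional by Lemma~\ref{inert}. Apply Proposition~\ref{many} with $\kappa=\aleph_0$. The last assertion was noted at the end of Section~2.
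\end{proof}

\begin{example}
If $E$ is unweighted, every cycle without exits is inert, and Theorem~\ref{weighted} reduces to the criterion of \cite{APS,ABR}. With weights, such a cycle need not be inert. Let $E$ consist of a loop of weight one at $v$ and an edge $e:u\to v$ of weight two. The port $b_e$ is live, and going round the loop shows that the other two ports at $v$ are live as well. So $v$ has type $2$, and its corner is primitive. Since $v$ generates $L_K(E)$ as an ideal, $L_K(E)$ is primitive, although the loop has no exit.
\end{example}

\begin{example}
The new vertices of $\Gamma(E)$ are needed in the test for primeness. Let $u$ emit an edge of weight one to a sink $v_1$ and an edge of weight two to another sink $v_2$. Any two of $u,v_1,v_2$ are joined by a normal path of $\Gamma(E)$, but $v_1$ and $q_{u,1}$ are not. Hence $L_K(E)$ is not prime.
\end{example}

\end{document}
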